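\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[$L$-functions over a fixed finite field]{Maximal Galois group of $L$-functions of elliptic curves\\ over a fixed field of constants}
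\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G40, 11G05 (Primary); 11R32, 11R58, 11E08 (Secondary)}
\keywords{$L$-functions over function fields, quadratic twists, governing fields, R\'edei matrices}

\begin{abstract}
By results of Katz, Jouve and Zywina, the $L$-function of a quadratic twist of an elliptic curve over $\F_q(t)$ usually has a Galois group as large as possible, when the degree of the twist is fixed and $q$ grows. We study the opposite limit. For any fixed odd $q$, and under two mild assumptions on the curve, we show that at least $q^{d-O(d^{2/3})}$ twists of degree at most $d$ have a reduced $L$-function which is irreducible and whose Galois group is the full Weyl group. The zeros of these $L$-functions are linearly independent. The proof uses no sieve and works at the prime $2$ alone.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{Ka}, Katz shows that the $L$-function of a quadratic twist of an elliptic curve over $\F_q(t)$, deprived of the factors imposed by its functional equation, is usually irreducible over $\Q$. Jouve~\cite{J} proved a quantitative form of this, which gives the Galois group up to index $2$. Zywina~\cite{Z} determined the group exactly, and Cha, Fiorilli and Jouve~\cite{CFJ} studied the linear independence of the zeros. These works follow Chavdarov~\cite{Ch} and Kowalski~\cite{Ko} in reducing modulo many primes, and they need $q$ to be large in terms of the degree $d$ of the twist.

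The analogue of twisting a curve over $\Q$ is to fix $q$ and let $d$ grow, and this is the situation we consider. Here is a concrete case of our result. Fix any odd $q$, for instance $q=3$, and look at the curves
$$
f(t)y^2=x^3+x^2+t(t-1)\,.
$$
There are about $q^{d+1}$ squarefree polynomials $f$ of degree at most $d$. For at least $q^{d-O(d^{2/3})}$ of them, the reduced $L$-function is irreducible and its Galois group is the whole group of signed permutations of the pairs of roots. Theorem~\ref{main} gives the same conclusion for every curve whose $2$-torsion has full geometric Galois group and whose $j$-invariant has two poles, or a pole of even degree.

For fixed $q$, we know of no earlier result which gives a general curve even infinitely many twists with irreducible $L$-function. The closest work concerns a single point. Park~\cite{P} found the distribution of $2$-Selmer ranks under a similar assumption on the $2$-torsion. Koymans, Pagano and Shusterman~\cite{KPS} and Shen~\cite{Sh} proved that almost all quadratic Dirichlet $L$-functions are nonzero at the centre. One expects that almost all twists have an irreducible reduced $L$-function. We do not prove this, nor do we obtain a positive proportion. Our twists have special degrees, and curves with a point of order $2$, such as the Legendre curve, are not covered.

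The proof has two ingredients. We twist by $m$ primes of a common degree $D=2^a3^b$. Modulo $2$ this only inserts Euler factors, as is familiar for hyperelliptic curves (see e.g.~\cite{BLV}). Thus the $L$-function splits over $\Z_2$ into a \emph{large factor} of degree $2mD$ and a \emph{small factor} of bounded degree. First, the large factor is governed by a Hermitian analogue of R\'edei's matrix, and we make it irreducible over $\Q_2$ in the variable $T+T^{-1}$. This leaves finitely many possible factors over $\Q$, all dividing the small one. Second, we show that Frobenius on the small part can be moved arbitrarily close to any point of an open coset of a $2$-adic orthogonal group, so that these factors are avoided. The idea of comparing the twists at the vertices of a cube through governing fields is due to Smith~\cite{Sm}, and it was brought to function fields in~\cite{KPS}. We apply it to the whole matrix of Frobenius, together with the quadratic form it preserves.

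\medskip
Section~\ref{s1} gives the setting and a sample of the main result. Sections~\ref{s2} and~\ref{s3} deal with the small and the large factor. In Section~\ref{s4} we state and prove the main theorem, and we deduce the independence of the zeros.

\medskip
\textbf{Notation.}
We write $K=\F_q(t)$ and $\pi=\Gal(K^s/\overline{\F}_q(t))$. An element of $\Gal(K^s/K)$ has \emph{degree} $j$ if it raises constants to the power $q^j$. We fix $\varphi$ of degree $1$, and $F$ denotes its action on geometric cohomology. For a finite set $S$ of places, $U_S=\PP^1\setminus S$, a bar denotes extension to $\overline{\F}_q$, and $\pi_S=\pi_1(\bar U_S)$. For a place $w$ of $K^s$, $I_w$ is the inertia group and $\Fr_w$ an arithmetic Frobenius element. We fix a generator of $\Z_2(1)$ and a lift $\gamma_w\in I_w$ of it. The \emph{residue} of a cocycle at $w$ is its value at $\gamma_w$. The character $\chi_f$ of $K(\sqrt f)$ takes values in $\F_2$. The word ``bounded'' and the symbols $O$, $\ll$ refer to constants depending only on $q$ and the curve.

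\section{Katz's Theorem over a fixed field of constants}\label{s1}

Let $q$ be odd and let $E/K$ be an elliptic curve, with $2$-adic Tate module $\TT$ and Weil pairing $\langle\ ,\ \rangle$. We always assume:
\begin{itemize}
\item[(H1)] the image of $\pi$ in ${\rm Aut}(E[2])\simeq\mathfrak S_3$ is the whole group.
\end{itemize}
Let $E_f$ be the twist of $E$ by a squarefree polynomial $f$. Then $L(E_f/K;T/q)$ lies in $\Z[1/q][T]$, and its degree $N$ is the degree of the conductor minus $4$. It equals $\det(1-TF)$ on the orthogonal space $H^1(\bar\PP^1,j_*(\TT\otimes\chi_f))\otimes\Q_2$. Each root $\alpha$ has modulus $1$, and $q\alpha$ is an algebraic integer.

The \emph{reduced} $L$-function $L_{{\rm red},f}$ is obtained by dividing by $1-\det(F)T$ if $N$ is odd, and by $1-T^2$ if $N$ is even and $\det F=-1$. It has even degree $2n$, and
$$
L_{{\rm red},f}(T)=T^nL_f^+(T+T^{-1})
$$
with $L_f^+$ monic. Its Galois group is thus contained in $W_{2n}=\{\pm1\}^n\rtimes\mathfrak S_n$. A sample of our main result is the following.

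\begin{theorem}\label{sample}
Assume {\rm (H1)}. For large $d$, there are at least $q^{d-O(d^{2/3})}$ squarefree $f\in\F_q[t]$ of degree at most $d$ such that $L_{{\rm red},f}$ is irreducible over $\Q$.
\end{theorem}

\subsection{The small and the large factor}
Let $\Sigma$ be a finite set of places containing $\infty$ and the bad places. Let $\zeta$ be a root of unity of order $3^{b+1}$. We fix $b\geqslant1$ so large that $\zeta$ modulo $2$ is not an eigenvalue of $F$ on $H^1(\bar U_\Sigma,E[2])$, nor on $\bigoplus_{v\in\bar\Sigma}H^i(I_v,E[2])$ for $i=0,1$. The minimal polynomial $\Phi$ of $\zeta$ is irreducible modulo $2$. Any finitely generated $\Z_2$-module with an action of $F$ splits as $H^\flat\oplus H^\sharp$, where $\Phi(F)$ is invertible on $H^\flat$ and topologically nilpotent on $H^\sharp$. This splitting is compatible with duality.

Let $a$ be large and odd, and put $e=2^a$ and $D=3^be$. A monic prime $P\notin\Sigma$ is \emph{admissible} if it has degree $D$ and its Frobenius has order $3$ on $E[2]$. We have $T^{2D}+T^D+1\equiv\Phi^e$ modulo $2$. So the local cohomology at an admissible prime is of type $\sharp$, whereas that at $\Sigma$ is of type $\flat$.

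If $f$ is a product of $m$ distinct admissible primes, we obtain a factorization over $\Z_2$,
$$
L_f^+=L_f^\flat L_f^\sharp\,,\qquad \deg L_f^\sharp=mD\,.
$$

\subsection{Governing fields}
Let $K_2=K(E[2])\overline{\F}_q$. By a \emph{governing field} we mean a Galois extension $\cL/K$ which is a $2$-extension of $K_2$ of bounded degree, unramified outside $\Sigma$ and a bounded number of admissible primes. It is tame over $K_2$, so its genus is $O(D)$. Let $\vartheta\in\Gal(\cL/K)$ have degree $D$. Weil's bound for the fixed field of $\vartheta$ shows that
\begin{equation}\label{cheb}
|\{\text{places of }\cL\text{ above primes of degree }D,\text{ with Frobenius }\vartheta\}|=q^D+O(Dq^{D/2})\,.
\end{equation}
Each prime of degree $D$ lies below $O(D)$ places of $\cL$.

\section{Moving the small factor}\label{s2}

\subsection{The geometric setting}
A \emph{family} is a list $\psi_1,\ldots,\psi_k$ of characters attached to products of admissible primes, all split at $\Sigma$. Each double cover comes with a \emph{trivialization}, that is a rational point above each place of $\Sigma$. Let $G=\{\pm1\}^k$, with generators $g_i$. Put $R=\Z_2[G]$ and $x_i=g_i-1$, so that $x_i^2=-2x_i$, and let $I=(x_1,\ldots,x_k)$. Let $\TT_R=\TT\otimes R$, where $\sigma$ acts on $R$ by $\prod g_i^{\psi_i(\sigma)}$. Let $S$ consist of $\Sigma$ and of admissible primes, including those where the family ramifies. The trivializations give
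$$
\bigoplus_{v\in\bar\Sigma}H^i(I_v,\TT_R)=B^i\otimes R\,,\qquad B^i=\bigoplus_{v\in\bar\Sigma}H^i(I_v,\TT)\,.
$$
We call $\Delta$ the torsion subgroup of $B^1$.

A \emph{framed cocycle} is a cocycle $y:\pi_S\to\TT_R$ together with vectors $t_w\in\TT_R[1/2]$, one for each place $w$ of $K^s$ above $S$. We require that $t_{\sigma w}=\sigma t_w-y(\sigma)$ for $\sigma\in\pi$, and that $t_w\in\TT_R$ unless $w$ is above $\Sigma$. It defines a class in $H^1_c(\bar U_S,\TT_R[1/2])/(B^0\otimes R[1/2])$. Let $\mathbf N_R$ be the module of these classes, and $\mathbf M_R=H^1_c(\bar U_S,\TT_R)/(B^0\otimes R)$ the submodule where all the $t_w$ are integral.

By (H1), $E[2]$ has neither invariants nor coinvariants. Hence $H^1_c(\bar U_S,\TT_R)$ and $H^1(\bar U_S,\TT_R)$ are free over $R$, dual to each other and compatible with change of coefficients. Moreover $B^0\otimes R$ is a direct summand of the first, and $H^2_c$ vanishes. Put $\cM_R=\mathbf M_R^\flat$ and $\cN_R=\mathbf N_R^\flat$. The exact sequence
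$$
0\ra B^0\otimes R\ra H^1_c(\bar U_S,\TT_R)^\flat\ra H^1(\bar U_S,\TT_R)^\flat\stackrel{\partial}{\ra}B^1\otimes R\ra0
$$
identifies $\cM_R$ with $\ker\partial$ and $\cN_R$ with the direct summand $\partial^{-1}(\Delta\otimes R)$. These modules are free and independent of $S$. They are dual to each other under the cup product $y\cdot y'$, which extends to $\cN_R$ with values in $R[1/2]$. We put $Q(y)=\frac12\,y\cdot y$. For the empty family we write $\cM\subset\cN$; these are lattices in the orthogonal space attached to $E$.

We compute $Q$ with a Heisenberg group, as is done for Selmer groups in~\cite{PR}. Give $\TT_R[1/2]\times R[1/2]$ the law $(u,c)(u',c')=(u+u',c+c'+\frac12\langle u,u'\rangle)$. In a basis of $\TT$ let $q_0(u)=u_1^2+u_1u_2+u_2^2$. Modulo $2$, this form is invariant under $SL(\TT)$ and its polar form is the Weil pairing. So the pairs with $u\in\TT_R$ and $c-q_0(u)/2\in R$ form a subgroup stable under $SL(\TT)\times G$. Let $\cJ_R$ be the resulting semidirect product.

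As $H^2(\pi_S,R)=0$, a framed cocycle $y$ lifts to a homomorphism $\rho:\pi_S\to\cJ_R$. Conjugation by $(t_w,0)$ takes $\rho(\gamma_w)$ to an element $((0,\kappa_w),\gamma_w)$. The central coordinate of $\rho$ is a primitive of $\frac12\,y\cup y$. Hence, with a suitable sign convention for the trace map,
\begin{equation}\label{res}
Q(y)=\sum_w\kappa_w\,,
\end{equation}
with one $w$ above each point of $\bar S$. The class of $\kappa_w$ modulo $R$ depends only on $t_w$ modulo $\TT_R$, and it vanishes if $t_w$ is integral. In particular $Q$ takes values in $R$ on $\mathbf M_R$.

\subsection{Markings}
\begin{definition}
A \emph{marking} of a family is an $R$-linear isometry $\cN\otimes R\to\cN_R$ which commutes with $\partial$ and is the identity modulo $I$.
\end{definition}

In a marking, Frobenius becomes $hF$, where $h$ lies in the group $\Gamma_R$ of isometries with $(h-1)\cN\subset\cM\otimes I$. Two markings differ by an element of $\Gamma_R$. Setting each $x_i$ equal to $0$ or $-2$ sends $h$ into
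$$
\Gamma=\{h\in O(\cN)\mid(h-1)\cN\subset2\cM\}\,,
$$
which is open in the orthogonal group. For $h\in\Gamma$ we define $L_h^+$ from $hF$ just as $L_f^+$ was defined from Frobenius. The small factor of the twist corresponding to our choice of the $x_i$ is then $L_h^+$.

Fix a basis $y_1,\ldots,y_\nu$ of $\cN$ and put $r=\nu(\nu-1)/2$. Let $u_i=(h-1)y_i$ and $c_{ij}=u_i\cdot y_j$. We call $c=(c_{ij})_{i<j}$ the \emph{coordinates} of $h$. We have $c_{ij}+c_{ji}=-u_i\cdot u_j$ and $c_{ii}=-Q(u_i)$. By induction on $k$, two elements of $\Gamma$ whose coordinates agree modulo $2^k$ are therefore congruent modulo $2^k$.

Suppose now that a family with ring $R$ is obtained from one with ring $R'$ by adding a character $\psi$, with $x=g-1$. A \emph{section} is an $R'$-linear map $y\mapsto\tilde y$ from $\cN_{R'}$ to $\cN_R$ which commutes with $\partial$ and is the identity modulo $x$.

\begin{lemma}\label{mark}
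There is a section which preserves $Q$, so every marking extends from $R'$ to $R$. A section which preserves $Q$ modulo $2xR$ is congruent modulo $2x\cM_R$ to one which preserves $Q$.
\end{lemma}

\begin{proof}
Sections exist because $\cN_{R'}$ is free. By~(\ref{res}), $Q(\tilde y)-Q(y)$ lies in $R$, hence in $xR$. Suppose that it always lies in $2^jxR$. As $\cM_{R'}$ is dual to $\cN_{R'}$, we can write it as $2^jx\,\mu(y)\cdot y$ with $\mu:\cN_{R'}\to\cM_{R'}$ linear. Since $x^2=-2x$, the section $\tilde y-2^jx\,\widetilde{\mu(y)}$ preserves $Q$ modulo $2^{j+1}xR$. We pass to the limit.
\end{proof}

\subsection{Exchanging two primes}
Take a family of bounded length, with ring $R'$ and set of places $S'$, and put $\cV=\TT_{R'}/2$. The key proposition describes the effect of exchanging two primes.

\begin{proposition}\label{swap}
There are governing fields $\cL'\subset\cL$, unramified outside $S'$, and a homomorphism $\sigma\mapsto\beta_\sigma$ from $\Gal(\cL/\cL')$ to the group of functions $(\cN_{R'}/2)^2\to R'/2$, with the following properties.
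\begin{enumerate}
\item If $\sigma,\tau\in\pi$ act trivially on $\cV$, their commutator fixes $\cL'$ and
$$
\beta_{[\sigma,\tau]}(y,y')=\langle y(\sigma),y'(\tau)\rangle+\langle y(\tau),y'(\sigma)\rangle\,.
$$
\item Let $w_1,w_1',\ldots,w_l,w_l'$ lie above distinct admissible primes outside $S'$. Suppose that each $\sigma_j=\Fr_{w_j}\Fr_{w'_j}^{-1}$ fixes $\cL'$. Then the character $\psi$ of the product of these primes is split at $\Sigma$. For a suitable trivialization of $\psi$, there is a section preserving $Q$ such that
$$
(F\tilde y-\widetilde{Fy})\cdot\tilde y'\equiv x\sum_j\beta_{\sigma_j}(Fy,y')\pmod{2xR}\,.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We write $\bar U=\bar U_{S'}$.

\medskip
\emph{Classes attached to paths.} Let $w,w'$ be places of $K^s$ above $\bar U$, and let $C$ be a finite $\F_2[\pi_{S'}]$-module. Let $H(C)$ be the first cohomology group of $\bar U$ minus the points below $w,w'$, with compact supports along $S'$ only. Residues give an exact sequence
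$$
0\ra H^1_c(\bar U,C)\ra H(C)\ra\bigoplus C\ra H^2_c(\bar U,C)=C_\pi\,.
$$
For $\lambda\in C$ there is a unique class $\theta(w,w')\lambda\in H(C)$, natural in $(C,\lambda)$, with residue $\lambda$ at $w$ and at $w'$. (If the two points coincide, the residues are added.) Indeed it is enough to treat $\lambda=1$ in the group rings $\F_2[\Pi]$ of the finite quotients $\Pi$ of $\pi_{S'}$. There the solutions form a torsor under $H^1_c(\bar U,\F_2[\Pi])$. The inverse limit of these finite groups is dual to $\varinjlim H^1(\bar U,\F_2[\Pi])=0$.

By uniqueness,
\begin{equation}\label{rules}
\theta(w,w')+\theta(w',w'')=\theta(w,w'')\,,\qquad\theta(\sigma w,\sigma w')\sigma\lambda=\theta(w,w')\lambda\quad(\sigma\in\pi)\,,
\end{equation}
and the construction commutes with $\varphi$. Put $d(\sigma)=\theta(w,\sigma w)$. Then $d(\sigma\tau)\lambda=d(\sigma)\lambda+d(\tau)\sigma^{-1}\lambda$. If $\sigma\lambda=\lambda$, the class $d(\sigma)\lambda$ lies in $H^1_c(\bar U,C)$, does not depend on $w$, and satisfies
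\begin{equation}\label{loop}
(d(\sigma)\lambda)\cdot\xi=\langle\lambda,\xi(\sigma)\rangle\qquad(\xi\in H^1(\bar U,C^\vee))\,.
\end{equation}
To see this, lift $\lambda$ to $\hat\lambda$ in the extension of $C$ by $\F_2$ defined by $\xi$. The left side is the total residue $\hat\lambda+\sigma^{-1}\hat\lambda$ of $d(\sigma)\hat\lambda$.

\medskip
\emph{The fields.} Let $\mathcal Z$ be the group of cocycles $\pi_{S'}\to\cV$ whose class lies in $\cN_{R'}/2$. Its order is bounded. Let $\pi'\subset\pi_{S'}$ consist of the elements which act trivially on $\cV$, are killed by every cocycle of $\mathcal Z$, and are killed by every quadratic character of $\pi_\Sigma$. Let $\cL'$ be its fixed field. For $y\in\mathcal Z$ let $\cU_y=\cV\oplus\F_2$, with the action $\sigma(u,n)=(\sigma u+ny(\sigma),n)$.

Take $\sigma\in\pi'$ and $\lambda=(u,1)$. By~(\ref{loop}), the image of $d(\sigma)\lambda$ in $H^1_c(\bar U,\F_2)$ is a sum of boundary classes at $S'\setminus\Sigma$. These lift to boundary classes of $\cU_y$, because $y$ is locally trivial there. After subtracting the lifts we get a class in $H^1_c(\bar U,\cV)$. We define $\beta_\sigma(y,y')$ as its product with $y'$. This does not depend on the lifts, since $y'$ is locally trivial at $S'\setminus\Sigma$. It does not depend on $u$, by~(\ref{loop}). It is additive in $\sigma$. As no choice is involved, the kernel of $\beta$ cuts out a Galois extension $\cL$ of $K$, and this is a governing field.

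If $\sigma$ and $\tau$ act trivially on $\cV$, then $\sigma^{-1}\lambda=\lambda+y(\sigma)$. Comparing $d(\sigma\tau)\lambda$ and $d(\tau\sigma)\lambda$ gives $d([\sigma,\tau])\lambda=d(\tau)y(\sigma)+d(\sigma)y(\tau)$. Now (1) follows from~(\ref{loop}).

\medskip
\emph{The section.} Let $S$ be the union of $S'$ and the new primes. Represent $y\in\cN_{R'}$ by a cocycle framed along $S$. Let $w$ lie above a new prime. The map from $\cN_{R'}$ to $\mathcal Z$ which sends $y$ to $\sigma\mapsto y(\sigma)-(\sigma-1)t_w$ intertwines $F^D$ and $\Fr_w$. So its image lies in the part of $\mathcal Z$ where $\Fr_w^2+\Fr_w+1$ is invertible. That part contains no nonzero coboundary. As $\pi'$ acts trivially on $\mathcal Z$, we deduce that $t_{\varphi^iw_j}\equiv t_{\varphi^iw'_j}$ modulo $2$.

Put $\lambda_w=(t_w,1)\in\cU_y$, so that $\lambda_{\sigma w}=\sigma\lambda_w$, and let
\begin{equation}\label{eta}
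\eta=\sum_j\sum_{0\leqslant i<D}\theta(\varphi^iw_j,\varphi^iw'_j)\lambda_{\varphi^iw_j}\,.
\end{equation}
This class has residue $\lambda_w$ at each $w$ above a new prime. It is represented by a cocycle $(y^*,\psi)$ with a framing $(u_w,n_w)$ above $S'$. The $n_w$ trivialize $\psi$ geometrically. Modulo $2x\TT_R$, the cochain
$$
\tilde y=y+x(y^*+\psi y)
$$
is a cocycle. It is framed by $g^{n_w}t_w+xu_w$ above $S'$, and by $t_w$ at one place above each new geometric point. Since $H^2_c(\bar U_S,2x\TT_R)=0$, it lifts to a class $\tilde y\in\mathbf N_R$. Modulo $2x\mathbf M_R+x\mathbf M_R^\sharp$ this class is well defined and $R'$-linear in $y$. It satisfies $\partial\tilde y=\partial y$.

\medskip
\emph{Frobenius.} Applying $\varphi$ to~(\ref{eta}) gives the same sum for $Fy$, but over $1\leqslant i\leqslant D$. Write $\varphi^D=\tau\Fr_{w_j}$ with $\tau\in\pi$. Then $\varphi^Dw_j=\tau w_j$ and $\varphi^Dw'_j=\tau\sigma_jw'_j$. By~(\ref{rules}), the terms $i=D$ and $i=0$ differ by $d(\sigma_j)\lambda_{w_j}$.

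The $\F_2$-component of this difference is a sum of boundary classes at $S'\setminus\Sigma$. So the double cover, with its trivialization at $\Sigma$, descends to $\F_q$. The descended cover is split at $\infty$, hence it is the one attached to the monic product. Boundary classes at $S'\setminus\Sigma$ do not affect $\tilde y^\flat$. The congruence in (2) is thus the definition of $\beta$.

\medskip
\emph{The quadratic form.} Let $\rho:\pi_{S'}\to\cJ_{R'}$ lift $y$. The pairs $(2xu,2xc)$ form a normal subgroup $\mathcal K$ of $\cJ_R$. The kernel $\mathfrak l$ of $\cJ_R/\mathcal K\to\cJ_{R'}$ is generated by $g$ and the pairs $(xu,xc)$. Because $x^2=-2x$, it is an elementary abelian $2$-group. It is a $\pi_{S'}$-module through $\rho$, and its quotient by the pairs $(0,xc)$ is $\cU_y$.

The element $\lambda_w$ lifts to $(t_w,0)^{-1}g\,(t_w,0)\in\mathfrak l$, which depends only on $t_w$ modulo $2$. Using these lifts in~(\ref{eta}) we get a framed cocycle $\hat\eta$ with values in $\mathfrak l$. Then $\hat\eta\rho$ is a homomorphism to $\cJ_R/\mathcal K$ above $\tilde y$. As $H^2(\pi_S,2xR)=0$, it comes from a homomorphism to $\cJ_R$ above $\tilde y$.

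Above $S'$, the framing conjugates the restriction of $\hat\eta\rho$ to $I_w$ into that of $\rho$. So $\kappa_w$ is unchanged modulo $2xR$. At a new point, $\gamma_w$ is sent to $(t_w,0)^{-1}g\,(t_w,0)$, so $\kappa_w\in2xR$. By~(\ref{res}), $Q(\tilde y)\equiv Q(y)$ modulo $2xR$. Finally $\tilde y^\sharp\in x\mathbf M_R$, whence $Q(\tilde y^\sharp)\in2xR$. Thus $y\mapsto\tilde y^\flat$ lifts to a section which preserves $Q$ modulo $2xR$, and we apply Lemma~\ref{mark}.
\end{proof}

We call $\cL_0$ the field $\cL$ of the empty family. It does not depend on $D$.

\begin{corollary}\label{free}
Let $i<j$. There are $\sigma,\tau\in\Gal(K^s/K_2)$ such that, for the empty family, the alternating form $\beta_{[\sigma,\tau]}$ has coordinate $1$ at $(y_i,y_j)$ and all its other coordinates zero.
\end{corollary}

\begin{proof}
As $H^1(\mathfrak S_3,E[2])=0$, the classes $y_1,\ldots,y_\nu$ modulo $2$ remain independent on $\Gal(K^s/K_2)$. As $E[2]$ is absolutely irreducible, they map this group onto $E[2]^\nu$. We take $y_i(\sigma),y_j(\tau)$ to be a basis of $E[2]$, and all the other values to be zero.
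\end{proof}

Proposition~\ref{swap} only controls coefficients modulo $2$. The next lemma turns this into control at any precision. Its proof follows the group ring argument of Olson~\cite{O}.

\begin{lemma}\label{olson}
Let $l=r(2^k-1)$, and let $\mathbf b_1,\ldots,\mathbf b_l$ list each standard basis vector of $\Z^r$ exactly $2^k-1$ times. Let $R$ have variables $x_0,\ldots,x_{2l}$. Let $c^*\in2\Z_2^r$, and let $c\in I^{\oplus r}$ satisfy
\begin{equation}\label{shape}
c\equiv\tfrac12c^*x_0+\sum_{i=1}^l\mathbf b_ix_{2i-1}x_{2i}\pmod{2I+x_0I+I^3}\,.
\end{equation}
Then, for some $u\in\{0,1\}^{2l}$, the value of $c$ at $x_0=-2$, $x_i=-2u_i$ is congruent to $c^*$ modulo $2^{k+2}$.
\end{lemma}

\begin{proof}
This value is $c^*+4v(u)$, where $v(u)=\sum_Jv_Ju_J$, with $u_J=\prod_{i\in J}u_i$ and $v_J\in\Z_2^r$. For $J=\{2i-1,2i\}$ we have $v_J\equiv\mathbf b_i$ modulo $2$. For the other pairs $v_J$ is even, and $2^{|J|-2}$ divides $v_J$ when $|J|\geqslant3$. In $\F_2[[X_1,\ldots,X_r]]$, with multi-index notation,
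$$
(1+X)^{v(u)-\mathbf 1}=(1+X)^{v_\emptyset-\mathbf 1}\prod_{J\neq\emptyset}\Bigl(1+u_J\bigl((1+X)^{v_J}-1\bigr)\Bigr)\,.
$$
The series $(1+X)^{v_J}-1$ has linear term $X^{\mathbf b_i}$ if $J=\{2i-1,2i\}$. For every other $J$ its order exceeds $|J|/2$. Consider the coefficient of $(X_1\cdots X_r)^{2^k-1}$, a monomial of degree $l$. As a multilinear polynomial in $u$, it contains $u_1\cdots u_{2l}$ with coefficient $1$. So it is nonzero for some $u$. But it equals $\prod_j\binom{v_j(u)-1}{2^k-1}$, which is odd only if $2^k$ divides $v(u)$.
\end{proof}

\section{The large factor}\label{s3}

\subsection{A Hermitian R\'edei matrix}
Let $k_1=\F_2(\zeta)$ and $k_0=\F_2(\zeta+\zeta^{-1})$, so that $[k_0:\F_2]=3^b$. The completion of $\Z_2[T]$ at $(2,\Phi)$ is
$$
\Lambda=\Z_2[\zeta][[X]]\,,\qquad X=T+T^{-1}-\zeta-\zeta^{-1}\,.
$$
An element of degree $j$ acts on it by $T^{-j}$. The involution $T\mapsto T^{-1}$, written with a bar, fixes $X$. Put $A=k_1[X]/(X^2)$, $A_0=k_0[X]/(X^2)$ and $\cA=E[2]\otimes A$. The Weil pairing extends to an invariant Hermitian form on $\cA$. Modulo $2$ we have
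\begin{equation}\label{euler}
(\zeta/T)^D-1=\upsilon X^e\,,
\end{equation}
where $\upsilon$ is a unit whose image in $A$ is $(\zeta+\zeta^{-1})^{-e}\in k_0$.

Fix an element of order $3$ of ${\rm Aut}(E[2])$, and an eigenvector $\mathbf e\in E[2]\otimes\F_4$ for its eigenvalue $\zeta^D$. Then $\langle\mathbf e,\mathbf e\rangle=1$, and $\mathbf e$ is orthogonal to the other eigenline. Let $\cP$ be the set of places of $\cL_0$ which lie above admissible primes and whose Frobenius acts on $E[2]$ by this element.

By the choice of $b$, the module $E[2]\otimes\Lambda$ and its quotient $\cA$ have no cohomology on $U_\Sigma$, nor on the completions of $K$ at $\Sigma$. So for $\p\in\cP$ above $P$, there is a unique class $\xi_\p\in H^1(U_{\Sigma\cup\{P\}},\cA)$ with residue $\mathbf e$ at $\p$. For $\p,\p'$ above distinct primes $P,P'$ we put
$$
[\p,\p']=\upsilon^{-1}\langle\xi_{\p'}(\Fr_\p),\mathbf e\rangle\in A\,.
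$$
The \emph{link} of $\p$ and $\p'$ is the pair $([\p,\p'],\chi_{P'}(\Fr_\p))\in A\times\F_2$. The local invariants of $\xi_\p\cup\xi_{\p'}$ have sum zero and vanish outside $P$ and $P'$. Hence $[\p',\p]=\overline{[\p,\p']}$. The second component is symmetric by quadratic reciprocity, as $D$ is even.

\begin{proposition}\label{redei}
There is a function ${\rm sp}:\cP\to A_0$ with the following property. Let $\p_1,\ldots,\p_m\in\cP$ lie above distinct primes which are squares modulo each other, and let $f$ be the product of these primes. Then, up to a unit of $\Lambda$,
$$
L_f^\sharp(T+T^{-1})=\det(X^e+2\mathbf B)\,,
$$
where $\mathbf B\in M_m(\Lambda)$ reduces to the Hermitian matrix $B\in M_m(A)$ given by $B_{ij}=[\p_i,\p_j]$ and $B_{ii}={\rm sp}(\p_i)$.
\end{proposition}

\begin{proof}
Let $S=\Sigma\cup\{P_1,\ldots,P_m\}$. The complex $R\Gamma(U_S,\TT\otimes\chi_f\otimes\Lambda)$ is given, in degrees $1$ and $2$, by $T^{-1}F-1$ acting on $H^1(\bar U_S,\TT\otimes\chi_f)\otimes\Lambda$. Its determinant is $L_f^\sharp$ up to a unit.

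Modulo $2$, the residue map identifies this complex with the sum over $i$ of the complexes $\Fr_{\p_i}-1$ on $E[2]\otimes\Lambda$. Only the line of $\mathbf e$ contributes. By~(\ref{euler}), a minimal model over $\Lambda$ therefore has matrix $\upsilon(X^e+2\mathbf B)$. Its bases reduce to the $\xi_{\p_j}$ in $H^1(U_S,\cA)$, and to the local generators $\mathbf e$ of $H^2(U_S,\cA)=\bigoplus_i\cA/(\Fr_{\p_i}-1)$.

Thus $\upsilon B$ is the matrix of the Bockstein map $H^1\to H^2$ attached to the coefficients modulo $(4,X^2)$. This map is the Bockstein map of the untwisted module plus cup product with $\chi_f$. At $P_i$ with $i\neq j$, the class $\xi_{\p_j}$ is unramified. So the first term vanishes there, and the second has residue $\xi_{\p_j}(\Fr_{\p_i})$. At $P_j$ we have $\chi_f=\chi_{P_j}$ locally, so the entry depends only on $\p_j$. We call it ${\rm sp}(\p_j)$.

Finally take $m=1$. The Weierstrass polynomial of $X^e+2\mathbf B$ is that of $L_f^\sharp$, so its coefficients lie in $\Z_2[\zeta+\zeta^{-1}]$. Modulo $(4,X^2)$ it equals $2\,{\rm sp}(\p_1)$. Hence ${\rm sp}(\p_1)\in A_0$.
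\end{proof}

We call ${\rm sp}(\p)$ the \emph{spin} of $\p$, by analogy with~\cite{FIMR}. We shall need nothing about its distribution. Links, on the other hand, are equidistributed.

\begin{lemma}\label{links}
\begin{enumerate}
\item The link of $\p$ and $\p'$ is determined by the Frobenius above $\p$ in a governing field $\cL_{\p'}$, which is abelian over $K_2$.
\item Fix a bounded number of places of $\cP$ above distinct primes. Among the $\p\in\cP$ with a given Frobenius in $\cL_0$, all systems of links with these places occur equally often, up to $O(Dq^{D/2})$.
\item Let $\omega$ be a nontrivial character of $A\times\F_2$, and let $|a_\p|,|a'_{\p'}|\leqslant1$. Then
$$
\sum_{\p,\p'}a_\p a'_{\p'}\,\omega({\rm link}(\p,\p'))\ll q^{2D-D/5}\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we take the field cut out by $(\xi_{\p'},\chi_{P'})$. For (2), the pairs $(\xi_{\p_i},\chi_{P_i})$ give a Galois equivariant homomorphism from $\Gal(K^s/\cL_0)$ to $\prod_i(\cA\times\F_2)$. Inertia at $\p_i$ maps to $(\mathbf e,1)$ in the $i$-th factor. This element generates that factor as a Galois module, because $\pi$ spans ${\rm End}(E[2])$ and $T$ generates the ring $A$. The homomorphism is thus surjective, and we apply~(\ref{cheb}). Assertion (3) follows from the Cauchy--Schwarz inequality in $\p$ and from (2) for two places.
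\end{proof}

\subsection{Choosing the matrix}
For a Hermitian matrix $B$ over $A$, write $\det(z+B)=\Psi_0+X\Psi_1$ with $\Psi_0,\Psi_1\in k_0[z]$. We say that $B$ is \emph{good} if $\Psi_0$ is irreducible and $\Psi_1\neq0$.

\begin{lemma}\label{complete}
Fix $m_1\geqslant1$ and let $m$ be large. Any $m$ elements of $A_0$ form the diagonal of a good matrix such that $B_{i,i+1}=1$ and $B_{ij}=0$ whenever $i\leqslant m_1$ and $j>i+1$.
\end{lemma}

\begin{proof}
We use Hayes' theorem~\cite{H}: in every large degree there is a monic irreducible polynomial with a given second coefficient, lying in a given invertible class modulo a polynomial of bounded degree. We first work modulo $X$.

Let $C$ be a Hermitian matrix which has a cyclic vector, with characteristic polynomial $\mu$. Bordering $C$ by a column $v$ and a diagonal entry $s$ gives the polynomial $(z+s)\mu+{}^t\bar v\,{\rm adj}(z+C)v$. Identify the space with $k_1[z]/(\mu)$. The Hermitian form becomes the top coefficient of $c\,v\bar v'$, for a unit $c$ of $k_0[z]/(\mu)$, and the last term becomes $c\,v\bar v$. The norm is surjective on units. So we can reach every monic polynomial of $k_0[z]$ of the right degree and trace which is prime to $\mu$.

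Start with a tridiagonal matrix, with ones next to the diagonal, on the last $m-m_1-2$ indices. Border it so as to get an irreducible polynomial $\mu'$. Let $\tau_j$ be the characteristic polynomial of the prescribed leading block of size $j$. Then $\tau_{m_1-1}\mu'$ is prime to $\tau_{m_1}$. Choose $\Psi_0$ irreducible of degree $m$, with the right trace and congruent to $\tau_{m_1-1}\mu'$ modulo $\tau_{m_1}$. Write $\Psi_0=\tau_{m_1}\mu''+\tau_{m_1-1}\mu'$. Then $\mu''$ is prime to $\mu'$, so a second bordering gives $\mu''$ on the last $m-m_1$ indices. The whole matrix has characteristic polynomial $\Psi_0$.

Some entry $B_{ij}$ with $m_1<i<j$ is nonzero. Adding $\lambda X$ to it changes the coefficient of $z^{m-2}$ in $\Psi_1$ by ${\rm Tr}_{k_1/k_0}(\lambda\bar B_{ij})$. So we can ensure that $\Psi_1\neq0$.
\end{proof}

\begin{lemma}\label{local}
In Proposition~\ref{redei}, suppose that $m>1$ and that $B$ is good. Then $L_f^\sharp$ is irreducible over $\Q_2$, and its discriminant is a square in $\Q_2$. Moreover, some element of $\Gal(\overline{\Q}_2/\Q_2)$ fixes all its roots and induces the power $2\cdot3^bma(e-1)$ of Frobenius on the residue field.
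\end{lemma}

\begin{proof}
Let $x$ be a zero of $\det(X^e+2\mathbf B)$ in the open unit disc. As $\mathbf B$ is invertible, $z=x^e/2$ is a unit. Its residue $z_0$ is a root of $\Psi_0$. The field generated by the root $\zeta+\zeta^{-1}+x$ of $L_f^\sharp$ contains $x$, by Hensel's lemma. So its ramification index is at least $e$ and its residue degree is at least $3^bm$. This proves irreducibility. The residues of $\zeta+\zeta^{-1}$ and of $z$ divide the roots into $3^bm$ \emph{pieces} of $e$ roots each.

Let $x$ and $x'=x+\delta$ be distinct and in the same piece. Then $z'-z=\delta^e/2+\delta\epsilon$, where $\epsilon$ has positive valuation. Subtracting the equations $\det(z+\mathbf B(x))=0$ and $\det(z'+\mathbf B(x'))=0$, we find that $\delta^{e-1}/2$ is a unit with residue $c=\Psi_1(z_0)/\Psi_0'(z_0)\neq0$. Let $\varpi^{e-1}=2$. The residue of $\delta/\varpi$ thus maps the piece bijectively onto the roots of $Y^e=cY$, which form an $\F_2$-vector space.

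Each piece is therefore an affine space of dimension $a$ over $\F_2$, and the Galois group respects these structures. Affine permutations are even when $a\geqslant3$, and so is the exchange of two pieces. Hence the discriminant is a square.

Finally take a Frobenius element fixing $\varpi$. Its power $3^bma(e-1)$ fixes $k_0(z_0)$ and the roots of $Y^e=cY$. So it acts on each piece by a translation, and its square acts trivially.
\end{proof}

\section{Statement and proof of the main result}\label{s4}

\subsection{A stronger version of Theorem~\ref{sample}}
Zywina~\cite{Z} has shown that in some families of twists the Galois group is confined to a subgroup of index $2$ in $W_{2n}$. To stay away from these we use a second assumption:
\begin{itemize}
\item[(H2)] $j(E)$ has poles at two distinct places, or at a place of even degree.
\end{itemize}

\begin{theorem}\label{main}
Let $q$ be odd, and let $E/\F_q(t)$ satisfy {\rm (H1)} and {\rm (H2)}. Let $\mathcal F(d)$ be the set of squarefree $f\in\F_q[t]$ of degree at most $d$ such that $L_{{\rm red},f}$ is irreducible with Galois group $W_{2n}$, where $2n$ is its degree. There is a constant $C$, depending on $q$ and $E$, such that
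$$
|\mathcal F(d)|\geqslant q^{d-Cd^{2/3}}\ \text{ for all large }d\,,\qquad|\mathcal F(d)|\geqslant q^dd^{-C}\ \text{ for infinitely many }d\,.
$$
\end{theorem}

In proving Theorems~\ref{sample} and~\ref{main} we may replace $E$ by a fixed twist. In particular we may assume $\nu\geqslant3$. The set $\Sigma$ and the integer $b$ are fixed after this replacement. Let $2s$ be the degree of the reduced $L$-function of $E$. Let $\mathcal W$ be the finite set of algebraic numbers $y$ of degree at most $s$ such that $qy$ is integral and all conjugates of $y$ lie in $[-2,2]$. We first decide where the small factor should go.

\begin{lemma}\label{target}
Assume {\rm (H2)}. After replacing $E$ by a twist, $s$ is prime to $6$, and there is a non-empty open set $\Omega\subset\Gamma$ such that for $h\in\Omega$:
\begin{enumerate}
\item $L_h^+$ has degree $s$ and no root in $\mathcal W$;
\item its discriminant is not a square in $\Q_2$;
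\item it has a root $y=\alpha+\alpha^{-1}$ whose residue has degree divisible by $8$, and such that $\Q_2(\alpha)\neq\Q_2(y,\sqrt\delta)$ for all $\delta\in\Q_2^\times$.
\end{enumerate}
Without {\rm (H2)}, there is a non-empty open set on which {\rm (1)} holds.
\end{lemma}

\begin{proof}
The map $h\mapsto L_h^+$, from the special orthogonal group to monic polynomials of degree $s$, is dominant. So (1) holds on a dense open subset of $\Gamma\cap SO(\cN)$. It remains to deal with the other conditions.

\medskip
\emph{Choice of the twist.} First twist so that the reduction is multiplicative at every pole of $j(E)$. Suppose that $N$ is odd and $s$ is even. Then some place $v$ of odd degree has odd conductor exponent. Twist by a character ramified exactly at $v$ and at a good place of odd degree. If the exponent is at least $3$, it does not change, and $s$ becomes odd. If it is $1$, then $N$ becomes even, and by (H2) a multiplicative place remains. So we may assume that either $N$ and $s$ are odd, or $N$ is even and there is a multiplicative place.

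Let $\ell_1,\ell_2$ be prime factors of two distinct large Fermat numbers, and let $\zeta_i$ have order $\ell_i$. Then $F_i=\Q_2(\zeta_i+\zeta_i^{-1})$ is unramified of degree divisible by $8$, and $\zeta_i$ is quadratic over it. Moreover $\zeta_i$ is not an eigenvalue of $F$ on the global or local cohomology of $E[2]$ attached to the present set $\Sigma$.

Let $\wp$ be a good prime whose degree is an odd multiple of $\ell_1\ell_2$ and whose Frobenius has order $2$ on $E[2]$. Let $\wp'$ be a prime of large odd degree, prime to $\ell_1\ell_2$. We twist by a constant multiple of $\wp\wp'$. This adds the even number $\deg\wp\wp'$ to $N/2$, and multiplies the root number by the value of the character on the conductor. If $N$ is even, the multiplicative place allows us to prescribe that value, by Dirichlet's theorem. So in both cases we can make $s$ odd. The choice of $\deg\wp'$ modulo $3$ makes $s$ prime to $3$.

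\medskip
\emph{Two blocks.} Let $\cM_i$ be the summand of $\cM$ on which $F$ has residual eigenvalues conjugate to $\zeta_i$. Only $\wp$ contributes to it. So $\cM_i/2$ is the corresponding summand of $\F_2[T]/(T^{\deg\wp}-1)^2$. Hence $\cM_i$ is a cyclic $\Z_2[F]$-module, and its contribution to $L^+$ is the norm from $F_i$ of a polynomial
$$
Y_i^2+2uY_i+2v\,,\qquad Y_i=Y-\zeta_i-\zeta_i^{-1}\,,
$$
with $u,v$ integral. Since $H^1(I_\wp,\TT)=\TT/2$, the corresponding summand of $\cN$ is $\frac12\cM_i$. Therefore $\Gamma$ contains every isometry of $\cM_i$ which is the identity modulo $4$.

Such isometries can replace $v$ by any $v'\equiv v$ modulo $2$. Indeed, identify $\cM_i$ with the ring $\Z_2[F]$, which is \'etale and quadratic over $\Z_2[F+F^{-1}]$. The form $Q/2$ is then a linear form on the smaller ring composed with the norm, and its polar form is unimodular. Replacing $v$ by $v'$ changes the structure constants, hence $F$ and $Q/2$, by multiples of $4$. By Hensel's lemma the new form is isometric to the old one, through a map which is the identity modulo $4$.

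So we can make $\delta_i=u^2-2v$ nonzero. We can then multiply it by any $\epsilon_i\equiv1$ modulo $4$, in particular by one with $F_i(\sqrt{\epsilon_i})=F_i(\zeta_i)$. As $[F_1:\Q_2]$ is even, $\epsilon_1\notin\Q_2^\times F_1^{\times2}$. Hence we can arrange that $\epsilon_1\delta_1\notin\Q_2^\times F_1^{\times2}$ as well. For a root $y$ of the first block we have $\Q_2(y)=F_1(\sqrt{\delta_1})$ and $\Q_2(\alpha)=F_1(\sqrt{\delta_1},\sqrt{\epsilon_1})$. Kummer theory gives (3).

On the orthogonal complement of the two blocks we choose $h$ of determinant $1$, so that $L_h^+$ is separable. Multiplying $\delta_2$ by $\epsilon_2$ multiplies the discriminant, modulo squares, by the norm of $\epsilon_2$. This norm is $5$ modulo $8$, so we can ensure (2). The square classes we used are locally constant in $h$, and the lemma follows.
\end{proof}

\subsection{Construction of the twists}
Choose an element of $\Omega$, with coordinates $c^*$. Choose $k\geqslant1$ such that every element of $\Gamma$ whose coordinates are congruent to $c^*$ modulo $2^{k+2}$ lies in $\Omega$. Let $l$ and the $\mathbf b_i$ be as in Lemma~\ref{olson}, and put $m_1=2l$. None of these data depends on $D$.

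\begin{proposition}\label{count}
There are constants $m_0$ and $C_0$ with the following property. Let $m$ be even, with $m_0\leqslant m\leqslant\sqrt D/C_0$. Then there are at least $q^{mD}C_0^{-m^2}D^{-m}$ products $f$ of $m$ distinct admissible primes which have a good matrix $B$, and for which $L_f^\flat=L_h^+$ with $h\in\Omega$.
\end{proposition}

\begin{proof}
Fix the Frobenius $\vartheta_0\in\Gal(\cL_0/K)$ of a place of $\cP$. We shall choose two places $\p_i,\p'_i$ for each index $i\leqslant m_1$, and one place $\p_i$ for $m_1<i\leqslant m$, all above distinct primes. We impose:
\begin{itemize}
\item[(a)] every place except $\p_m$ has Frobenius $\vartheta_0$, and ${\rm sp}(\p_i)={\rm sp}(\p'_i)$;
\item[(b)] places of indices $i<j$ with $i\leqslant m_1$ have link $(1,0)$ if $j=i+1$, and $(0,0)$ otherwise;
\item[(c)] the $\psi_i=\chi_{P_iP'_i}$ form a family, which has a marking with $c\equiv\sum\mathbf b_ix_{2i-1}x_{2i}$ modulo $2I+I^3$.
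\end{itemize}

\medskip
\emph{The pairs.} Suppose that $2i-2$ pairs have been chosen. Call \emph{candidate} a pair of index $2i-1$ which satisfies (a) and (b), and whose two places have lifts with the same Frobenius in the field $\cL$ of the current family. By Lemma~\ref{links} and the pigeonhole principle there are $\gg q^{2D}$ candidates. By Proposition~\ref{swap}, adding a candidate to the family leaves $c$ unchanged modulo $2I$.

Take $M=|A_0|+1$ candidates above distinct primes. Let $\cL^{(j)}$ be the field $\cL$ of the family enlarged by the $j$-th candidate. Let $\gamma_j$ be an inertia generator at the first prime of that candidate. Take $\sigma,\tau$ as in Corollary~\ref{free}, for the coordinate $\mathbf b_i$. Multiplying them by inertia elements at admissible primes, we may assume that all the characters under consideration vanish on them. Put
$$
z_j=[\sigma,[\gamma_j,\tau]]\,.
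$$
This element is trivial on $\cL_0$ and on $\cL^{(j')}$ for $j'\neq j$, because $\gamma_j$ is. It is trivial on every $\cL_\p$, as these fields are abelian over $K_2$. In the $j$-th enlarged family we have $y([\gamma_j,\tau])=x_{2i-1}y(\tau)$ modulo $2$. So $\beta_{z_j}$ has coordinates $\mathbf b_ix_{2i-1}$ modulo $I^2$.

In the compositum of the fields involved, choose an element $\vartheta$ above $\vartheta_0$ which gives the links required at index $2i$, both with the earlier places and with all $M$ candidates. For each $j$ consider the most frequent spin among the places with Frobenius $z_j\vartheta$. Two indices $j\neq j'$ give the same spin. By~(\ref{cheb}), there are $\gg q^{2D}$ pairs with this spin and with Frobenius elements $z_j\vartheta$ and $z_{j'}\vartheta$. Add the $j$-th candidate and then such a pair. By Proposition~\ref{swap}, this adds $\mathbf b_ix_{2i-1}x_{2i}$ to $c$ modulo $2I+I^3$.

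So among any $M$ candidates above distinct primes, one can be continued in $\gg q^{2D}$ ways. The candidates which cannot be so continued must then all involve one of at most $2M$ primes, and there are only $O(Dq^D)$ of them. By induction we obtain $\gg q^{2m_1D}$ systems of pairs.

\medskip
\emph{The other places.} By Corollary~\ref{free}, there is a product of commutators $\sigma_0$ such that $\beta_{\sigma_0}$ has coordinates $c^*/2$ modulo $2$. We ask $\p_m$ to have Frobenius $\sigma_0^{-1}\vartheta_0$ in $\cL_0$. For each $i>m_1$, Lemma~\ref{links} gives a set $\cP_i$ of $\gg q^D$ places with the required Frobenius, the links (b), and a common spin.

The diagonal of $B$ is now fixed, and Lemma~\ref{complete} completes it to a good matrix. We ask that $\p_i$ and $\p_j$ have link $(B_{ij},0)$ for $m_1<i<j$, and we detect these conditions with characters. By Lemma~\ref{links}(3), each nontrivial character has mean $O(q^{-D/5})$ on $\prod\cP_i$. The proportion of tuples with a repeated prime is $O(m^2Dq^{-D})$. Since $m\leqslant\sqrt D/C_0$, the conditions hold for a proportion at least $(2|A|)^{-m^2}$ of the tuples.

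\medskip
\emph{Choice of a vertex.} Let $\psi_0=\chi_{P_1\cdots P_m}$. Apply Proposition~\ref{swap} to the empty family and the pairs $(\p_1,\p_2),\ldots,(\p_{m-1},\p_m)$. It gives a trivialization of $\psi_0$, and a marking of the family $\{\psi_0\}$ with $c\equiv\frac12c^*x_0$ modulo $2x_0$.

Extend the marking (c) to the family $\psi_0,\ldots,\psi_{m_1}$ by Lemma~\ref{mark}. Setting $x_1=\cdots=x_{m_1}=0$ gives a marking of $\{\psi_0\}$. It differs from the previous one by an element of $\Gamma_{\Z_2[g_0]}\subset\Gamma_R$, which is the identity at $x_0=0$. After correcting by this element, (\ref{shape}) holds.

Lemma~\ref{olson} now tells us how to choose between $P_i$ and $P'_i$, for each $i\leqslant m_1$, so that the product $f$ has $h\in\Omega$. By (a) and (b), its matrix is $B$ whatever the choice.

We have built at least $q^{(m+m_1)D}2^{-O(m^2)}$ systems of places. A given $f$ arises from at most $m!\,O(D)^mq^{m_1D}$ of them. This gives the stated bound.
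\end{proof}

\subsection{Proof of Theorems~\ref{sample} and~\ref{main}}
Let $f$ be as in Proposition~\ref{count}. By Lemma~\ref{local}, $L_f^\sharp$ divides a single $\Q$-irreducible factor of $L_f^+$. The cofactor is rational and divides $L_f^\flat$, so its roots lie in $\mathcal W$. By Lemma~\ref{target}(1) it is constant. Thus $L_f^+$ is irreducible. Its roots are real while those of $L_{{\rm red},f}$ are not, so $L_{{\rm red},f}$ is irreducible too.

Now assume (H2), and put $n=mD+s$. As $s$ is prime to $6$, there is an arithmetic progression of integers $m\equiv2$ modulo $4$, independent of $D$, for which $n$ has no prime factor up to $s$. Indeed, for each prime $\ell$ with $5\leqslant\ell\leqslant s$, take $m\equiv1$ modulo $\ell$ if $\ell\mid s$, and $m\equiv0$ otherwise. We take $m$ in this progression. Let $\mathcal G\subset W_{2n}$ be the Galois group and $\mathcal G^+$ its image in $\mathfrak S_n$.

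\medskip
\emph{The group $\mathcal G^+$ is primitive.} A nontrivial system of blocks would have more than $s$ blocks, each with more than $s$ elements. So every block would contain a root of $L_f^\sharp$, and the decomposition group at $2$ would permute the blocks transitively. Every block would then contain a root of $L_f^\flat$. But there are only $s$ such roots.

\medskip
\emph{We have $\mathcal G^+=\mathfrak S_n$.} The exponent in Lemma~\ref{local} is $4$ modulo $8$. So the element given there moves the root $y$ of Lemma~\ref{target}(3), and it moves at most $s$ roots. By Jordan's theorem (see~\cite[\S3.3]{DM}), a primitive group with a nontrivial element moving at most $s$ points contains $\mathfrak A_n$, once $n$ is large in terms of $s$. By Lemmas~\ref{local} and~\ref{target}(2), the discriminant of $L_f^+$ is not a square.

\medskip
\emph{We have $\mathcal G=W_{2n}$.} The group $\mathcal G\cap\{\pm1\}^n$ is stable under $\mathfrak S_n$. It contains $-1$, which is complex conjugation. As $n$ is odd, it is either $\{\pm1\}^n$ or $\{\pm1\}$. In the second case $\mathcal G\simeq\{\pm1\}\times\mathfrak S_n$, the second factor being the subgroup of elements with an even number of sign changes. The extension $\Q(\alpha)/\Q(y)$ then corresponds to a quadratic character of $\{\pm1\}\times\mathfrak S_{n-1}$, and this character extends to $\mathcal G$. Hence $\Q(\alpha)=\Q(y,\sqrt\delta)$ with $\delta\in\Q^\times$. This contradicts Lemma~\ref{target}(3).

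\medskip
It remains to count. Let $d_0$ be the degree of our preliminary twist, so that the twists of the original curve have degree $d_0+mD$. Given a large $d$, choose $a$ odd with $C_1d^{2/3}\leqslant D<4C_1d^{2/3}$, where $C_1$ is a large constant. Take the largest allowed $m$ with $d_0+mD\leqslant d$. Then $m_0\leqslant m\leqslant\sqrt D/C_0$ and $mD=d-O(d^{2/3})$. Proposition~\ref{count} gives $q^{d-O(d^{2/3})}$ twists. If instead we fix $m$ and let $a$ grow, it gives $\gg q^dd^{-m}$ twists of degree $d=d_0+mD$. \qed

\subsection{Independence of the zeros, and an example}
We conclude with a counterpart, for fixed $q$, of the results of~\cite{CFJ}.

\begin{corollary}
Let $f$ be one of the twists constructed in the proof of Theorem~\ref{main}, and let $\exp(\pm2\pi i\theta_1),\ldots,\exp(\pm2\pi i\theta_n)$ be the roots of $L_{{\rm red},f}$. Then $1,\theta_1,\ldots,\theta_n$ are linearly independent over $\Q$. Moreover $E_f$ has rank at most $2$ over $\overline{\F}_q(t)$.
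\end{corollary}

\begin{proof}
No root $\alpha_j=\exp(2\pi i\theta_j)$ is a root of unity, because the polynomial is irreducible and its Galois group is not abelian. Suppose that $\prod\alpha_j^{n_j}=1$. The sign change at $j$ gives $\alpha_j^{2n_j}=1$, so $n_j=0$. By Tate's inequality, the rank over $\overline{\F}_q(t)$ is at most the number of roots of unity among the roots of $L(E_f/K;T/q)$. This number is $N-2n\leqslant2$.
\end{proof}

For every odd $q$, the curve $y^2=x^3+x^2+t(t-1)$ of the introduction satisfies both assumptions. The cubic has no root in $\overline{\F}_q(t)$, as one sees from degrees, and its discriminant has a simple zero at $t=0$. This gives (H1). The reduction is multiplicative at $t=0$ and $t=1$, which gives (H2).

\end{document}
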